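\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Blow up at Every Reentrant Corner]
{Blow up for the 2D Euler Equation \\ at Every Reentrant Corner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth vorticity can lose continuity in finite time under the 2D Euler equation on a piecewise smooth Jordan domain if and only if the domain has an interior angle greater than $\pi$. No symmetry is assumed, and the blow up occurs for every weak solution with the given initial datum. For angles greater than $3\pi/2$, continuity is lost for an open set of data. We also prove that continuity up to the boundary persists on all convex domains, and on all $C^1$ domains whose tangent angle has modulus of continuity $\frac\pi2|\log h|^{-1}$. The constant $\frac\pi2$ is sharp.
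\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\bbR^2$ be a bounded simply connected domain. The vorticity $\omega$ of an ideal fluid in $D$ solves the Euler equation
\begin{equation}\label{1.1}
\omega_t+u\cdot\nabla\omega=0,\qquad \omega(0,\cdot)=\omega_0,
\end{equation}
with the velocity
\begin{equation}\label{1.2}
u(t,x)=\nabla^\perp\int_D G_D(x,y)\omega(t,y)\,dy.
\end{equation}
Here $G_D\ge0$ is the Green's function and $\nabla^\perp=(\partial_{x_2},-\partial_{x_1})$, so positive vorticity turns the fluid counterclockwise. A \emph{weak solution} is a distributional solution $\omega\in L^\infty((0,\infty)\times D)$, which we take to be weak-$*$ continuous in time. One exists for each $\omega_0\in L^\infty(D)$ by a theorem of G\'erard-Varet and Lacave \cite{GL}.

On smooth domains, weak solutions are unique \cite{Yud} and smooth data remain smooth \cite{Hol,Wol}, although $\nabla\omega$ can grow double-exponentially \cite{KS}. Kiselev and Zlato\v s \cite{KZ} discovered that a singular boundary can cause blow up in finite time. Their domain is a symmetric ``double stadium'' with two interior cusps. They proved that an odd solution whose datum is continuous, and non-negative on the upper stadium, stays continuous exactly when the datum vanishes on the boundary of that stadium.

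Itoh, Miura, and Yoneda \cite{IMY} then studied the loss of continuity for odd solutions on symmetric domains with a corner of angle in $(\pi,2\pi)$. They also asserted such a loss for angles in $(\frac\pi2,\pi)$, to which we return in Remark 1. Lacave and Zlato\v s \cite{LZ} constructed domains with a corner of any angle in $(\pi,2\pi)$ on which particles reach the boundary in finite time. Han and Zlato\v s \cite{HZ} obtained such examples on $C^1$ domains, along with an essentially sharp condition which keeps particles inside $D$. Their condition holds for convex domains and yields continuity of $\omega$ in the interior, but does not address continuity on $\bar D$. Uniqueness of weak solutions is known for acute corners \cite{LMW} and for a class including the $C^{1,\alpha}$ domains with $\alpha>\frac12$ \cite{AN}. Thresholds for higher regularity at convex corners were recently found by Choi \cite{Choi} and Guo \cite{Guo}.

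The above examples at reentrant points all use a reflection symmetry, which holds a stagnation point of the flow at the singularity of $\partial D$. Our purpose is to remove the symmetry and to determine which boundaries allow blow up. We say that $D$ has a \emph{smooth corner} of angle $\theta$ at $p$ if, near $p$, it is the region between two arcs which are $C^\infty$ up to their common endpoint $p$, are otherwise disjoint, and form the interior angle $\theta$. Interior cusps have $\theta=2\pi$. In our first result nothing is assumed about the rest of $\partial D$.

\begin{theorem}\label{T1}
Let $D$ have a smooth corner of angle $\theta\in(\pi,2\pi]$ at $p$.

(i) There are $\omega_0\in C^\infty(\bar D)$ vanishing near $p$ and $T,s_0>0$ such that the following hold. All weak solutions with datum $\omega_0$ coincide and are $C^\infty$ on $[0,T)\times\bar D$. For each of them and each $t\in(T,T+s_0]$, the function $\omega(t,\cdot)$ has a non-removable discontinuity at an interior point of $D$.

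(ii) If $\theta>\frac{3\pi}2$, then there is a non-empty open set of data in $C(\bar D)$ for which no weak solution is continuous on $[0,1]\times\bar D$.
\end{theorem}

For the converse, call a Jordan domain \emph{regulated} if its boundary is rectifiable and the counterclockwise arclength parametrization has derivative $e^{i\vartheta(\sigma)}$ almost everywhere, where $\vartheta$ is right-continuous, has left limits, and jumps by $\pi-\theta$ at a point with interior angle $\theta\in[0,2\pi]$. We only limit how fast $\vartheta$ can decrease: for some $h_0>0$,
\begin{equation}\label{H}
\vartheta(\sigma+h)-\vartheta(\sigma)\ge-\frac{\pi}{2|\log h|}\qquad\text{for all $\sigma\in\bbR$ and $h\in(0,h_0)$}.
\end{equation}
This holds for all convex domains, all $C^{1,\alpha}$ domains, and all piecewise $C^{1,\alpha}$ domains with angles in $[0,\pi]$.

\begin{theorem}\label{T2}
Let $D$ be regulated and satisfy \eqref{H}. Then the flow of any weak solution extends to a continuous flow of homeomorphisms of $\bar D$. In particular, if $\omega_0\in C(\bar D)$, then every weak solution belongs to $C([0,\infty)\times\bar D)$.
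\end{theorem}

The two theorems settle the question for piecewise smooth domains.

\begin{corollary}
Let $D$ be a Jordan domain bounded by finitely many $C^\infty$ arcs, with cusps allowed. Then some smooth datum loses continuity in finite time if and only if some interior angle of $D$ exceeds $\pi$.
\end{corollary}

We can also extend the criterion of \cite{KZ}, and use it to show that \eqref{H} is sharp. Let $D\subseteq\{x_2>0\}$ be as in Theorem \ref{T2}, and let $\bar D$ meet the $x_1$-axis in a non-degenerate segment $\Sigma$ with left endpoint $p$. Let $D'$ be the union of $D$, its reflection in the axis, and the interior of the segment $\Sigma$. For $x\in\partial D\setminus\Sigma$, let $\Gamma_x\subseteq\partial D$ be the closed counterclockwise arc from $x$ to $p$. Fix any $x_*\in D$.

\begin{theorem}\label{T3}
(i) Let $\omega_0\in C(\bar D')$ be odd in $x_2$, with $\omega_0\ge0$ on $D$. An odd weak solution on $D'$ with this datum is continuous on $[0,\infty)\times\bar D'$ if and only if $\omega_0(x)=0$ for each $x\in\partial D\setminus\Sigma$ such that
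\begin{equation}\label{1.4}
\int_{\Gamma_x}\frac{d\sigma}{|\nabla G_D(\cdot,x_*)|}<\infty.
\end{equation}
Otherwise it develops a jump discontinuity inside $D'$.

(ii) For each $\kappa>\frac\pi2$ there is such a $D'$ which is $C^1$, is $C^\infty$ except at $p$, satisfies $|\vartheta(\sigma+h)-\vartheta(\sigma)|\le\kappa|\log h|^{-1}$ for all $\sigma$ and small $h>0$, and carries an initially smooth solution that loses continuity in finite time.
\end{theorem}

When $D$ is smooth, \eqref{1.4} always holds, and (i) reduces to the theorem of \cite{KZ}.

\medskip
{\it Remarks.} 1. Theorem \ref{T2} shows that the assertion in \cite{IMY} about angles in $(\frac\pi2,\pi)$ is incorrect. The argument there transports the value $\omega_0(p)$ along the constant curve at the corner $p$. That curve solves the particle ODE, but it is not a limit of interior trajectories. As we will see in Section \ref{S3}, those limits pass through such corners.

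2. The constant $\frac\pi2$ first appeared in \cite{HZ}, for the problem of particles reaching the boundary, with the modulus measured in the conformal parameter. The domain in Theorem~\ref{T3}(ii) is modeled on their examples. The main new point in Theorem \ref{T2} is the control of the motion along the boundary.

3. We do not prove uniqueness in Theorem \ref{T2}, or after time $T$ in Theorem \ref{T1}(i). We also do not know whether $\frac{3\pi}2$ is optimal in Theorem \ref{T1}(ii).

\medskip
The idea behind Theorem \ref{T1} is to let a hyperbolic stagnation point move along the boundary and hit the corner at time $T$. When it is at conformal distance $\xi$ from the corner, it compresses the boundary at the rate $\xi^{-a}$, where $a=\frac{2\theta}\pi-2$. So if $\xi\approx(T-t)^m$ with $am>1$, an entire arc collapses at time $T$. For $\theta>\frac{3\pi}2$ a transversal collision suffices. In general the collision must be of high order, and we arrange this by tuning finitely many parameters in the datum.

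\section{Proof of Theorem \ref{T1}}\label{S2}

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$.

\subsection*{Conformal coordinates and transport}
This subsection applies to any bounded simply connected $D$. Let $f$ map the upper half-plane $\bbH$ conformally onto $D$, and let $\rho:=|f'|^2$. From now on we regard functions on $D$ as functions of $z=x+iy\in\bbH$ (or $w=w_1+iw_2$), so the area element is $\rho\,dz$. By conformal invariance of $G_D$, particle trajectories solve
\begin{equation}\label{ode}
z'=\frac{b(t,z)}{\rho(z)},\qquad \overline{b(t,z)}=\int_\bbH k(z,w)\,\omega(t,w)\rho(w)\,dw,
\end{equation}
where $b=b_1+ib_2$ and
\begin{equation}\label{ker}
k(z,w):=\frac{w_2}{\pi(z-w)(z-\bar w)}=\frac1{2\pi i}\left(\frac1{z-w}-\frac1{z-\bar w}\right).
\end{equation}
The velocity is continuous and locally log-Lipschitz in $D$. So trajectories are unique, and the flow preserves area, as long as they stay in $D$.

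\begin{lemma}\label{L1}
Let $\omega$ be a weak solution with velocity $u$.

(i) A bounded distributional solution of $g_t+u\cdot\nabla g=0$ is constant along almost every trajectory while the trajectory stays in $D$. All its $L^p(D)$ norms are conserved.

(ii) If $\tilde\omega$ is a weak solution with $\nabla\tilde\omega$ bounded on $[0,t_0]\times D$, then for $t\le t_0$,
\[
\|\omega(t)-\tilde\omega(t)\|_{L^2(D)}\le e^{Ct}\|\omega(0)-\tilde\omega(0)\|_{L^2(D)},\qquad C=C(D,\|\nabla\tilde\omega\|_\infty).
\]
\end{lemma}

\begin{proof}
The first claim is proved in \cite{HZ} for all locally log-Lipschitz divergence-free velocities on open sets. For the others we need cutoffs. Map $D$ conformally to the unit disc $\bbD$, with polar coordinates $(r,\phi)$. Let $\eta_n$ equal 1 for $r\le1-\frac2n$, vanish for $r\ge1-\frac1n$, and be linear in $r$ in between. For $s\in(0,1)$, the function $G_\bbD(re^{i\phi},s)$ is monotone in $\phi$ on two half-circles, so its total variation is at most $2G_\bbD(r,s)$. Therefore
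\[
\int_D|u\cdot\nabla\eta_n|\le\|\omega\|_\infty\int_D h_n,\qquad h_n:=2n\int_{1-2/n}^{1-1/n}G_\bbD(r,s)\,dr,
\]
where $s$ is the radial coordinate of the point of $D$. Here $G_\bbD(r,s)\le\log(1+\frac4{n|r-s|})$, so the $h_n$ are uniformly bounded and tend to 0 pointwise. Hence
\begin{equation}\label{flux}
\lim_{n\to\infty}\sup_t\int_D|u\cdot\nabla\eta_n|=0.
\end{equation}
If $g_t+u\cdot\nabla g=h$ with $g$ bounded and $h\in L^\infty_tL^2(D)$, then $F(g)_t+u\cdot\nabla F(g)=F'(g)h$ for all $F\in C^1$, because $u\in W^{1,2}_{\rm loc}$ \cite{DL}. Testing with $\eta_n$ gives $\frac d{dt}\int_DF(g)=\int_DF'(g)h$. This proves (i). For (ii), take $g=\omega-\tilde\omega$ and $h=(\tilde u-u)\cdot\nabla\tilde\omega$, and use $\|u-\tilde u\|_{L^2}\lesssim\|g\|_{L^2}$.
\end{proof}

Let $U$ be the union of $D$ and some smooth open arcs of $\partial D$. Let $\omega_0$ be smooth, and suppose that the trajectories from its support stay in a compact subset of $U$ on $[0,t_0]$. By Lemma \ref{L1}(i), $\omega$ vanishes off these trajectories. Since $u$ is log-Lipschitz near them, the usual bootstrap with local Schauder estimates (see \cite{MP}) shows that $\omega$ is smooth on $[0,t_0]\times\bar D$. It is then unique on $[0,t_0]$ by Lemma \ref{L1}(ii). We call such a solution \emph{regular} on $[0,t_0]$. It remains regular slightly past $t_0$.

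\subsection*{The flow near the corner}
Now let $D$ be as in the theorem, let $f(0)=p$, and put $a:=\frac{2\theta}\pi-2\in(0,2]$. After a dilation of $\bbH$, we have
\begin{equation}\label{rho}
\rho(z)\approx|z|^a\quad\text{and}\quad|\nabla^j\rho(z)|\le C_j|z|^{a-j}\qquad(z\in\bar\bbH,\ 0<|z|\le2).
\end{equation}
The first claim is Warschawski's theorem on corners \cite[Theorem 3.9]{Pom}, which is local. It shows that $F_L(z):=\log f'(Lz)-\frac a2\log L$ is bounded on $\{\frac14<|z|<4\}\cap\bbH$, uniformly for small $L$. On the real axis we have $\partial_x\Im F_L=L^{1+a/2}\vartheta'e^{\Re F_L}$, where the curvature $\vartheta'$ is smooth in arclength. Iterating Schauder estimates bounds all derivatives of $F_L$ on $\{\frac12<|z|<2\}\cap\bbH$, which gives the second claim. We take $U:=\bbH\cup(-1,0)\cup(0,1)$.

Define the harmonic functions $P(w):=-\frac1\pi\Im w^{-1}$ and $Q(w):=\frac1\pi\Im w^{-2}$. Then $P\in L^2(D)$ and
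\[
\beta(t):=b(t,0)=\int_DP\,\omega(t).
\]
If $\omega$ vanishes near 0, then \eqref{ker} gives
\begin{equation}\label{exp}
b(z)=\beta-c(\omega)\bar z+O(|z|^2),\qquad c(\omega):=\int_DQ\,\omega.
\end{equation}
For smooth $\omega_0$ with compact support in $U$, let $B_j(\omega_0):=\beta^{(j)}(0)$. Repeated differentiation of \eqref{1.1} in $t$ shows that $B_j$ is a homogeneous polynomial of degree $j+1$ in $\omega_0$. We first show that finitely many of these numbers can be prescribed.

\begin{lemma}\label{L2}
For each $m\ge1$ there are $A>0$ and an affine family $\{\omega^\lambda\}_{\lambda\in\bbR^m}\subseteq C_c^\infty(D)$ such that $c(\omega^0)=1$, $B_m(\omega^0)=(-1)^mm!A$, and the map $\lambda\mapsto(B_j(\omega^\lambda))_{j=0}^{m-1}$ vanishes and has an invertible derivative at $\lambda=0$.
\end{lemma}

\begin{proof}
Take polar coordinates $(r,\phi)$ on a disc in $D$. Let $\Omega$ be smooth, radial, and compactly supported in this disc, with zero integral. It is a steady solution whose velocity $V$ vanishes outside the disc. We choose it so that on some annulus, $\Omega=0$ and $V\cdot\nabla=r^{-2}\partial_\phi$.

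The map $\Phi:=(c,B_0,\dots,B_m)$ vanishes at $\Omega$. We claim that its differential there maps $C_c^\infty(D)$ onto $\bbR^{m+2}$. The linearization of \eqref{1.1} at $\Omega$ is $g_t=\mathcal Lg:=-V\cdot\nabla g-u[g]\cdot\nabla\Omega$, with $u[g]$ given by \eqref{1.2}. So $dB_j(\Omega)g=\int_Dg\,(\mathcal L^*)^jP$. Moreover, $\mathcal L^*F-V\cdot\nabla F$ is harmonic off $\supp\nabla\Omega$ for any smooth $F$.

If the claim fails, there is a non-trivial relation $\alpha Q+\sum_{j=0}^n\alpha_j(\mathcal L^*)^jP=0$ on $D$. Since $P$ and $Q$ are linearly independent, we may assume that $n\ge1$ and $\alpha_n\neq0$. On the annulus the relation has the form
\[
\sum_{j=0}^nr^{-2j}\partial_\phi^jH_j=0,
\]
with all $H_j$ harmonic and $H_n=\alpha_nP$. The $l$-th Fourier coefficient of $H_j$ is a combination of $r^{\pm|l|}$ for $l\ne0$, and the exponents $\pm|l|-2j$ are all distinct when $|l|>n$. So these Fourier coefficients of $P$ vanish, and $P$ is a polynomial on $D$. This is impossible because $P$ is unbounded.

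Thus $\Phi$, restricted to a suitable $(m+2)$-dimensional affine space, is a diffeomorphism from a neighborhood of $\Omega$ onto a neighborhood of 0. Take the preimage of $(\eta,0,\dots,0,(-1)^m\eta)$ for a small $\eta>0$, and divide it by $\eta$ to get $\omega^0$. By homogeneity, $\Phi(\omega^0)$ has the required form and $d\Phi(\omega^0)$ is onto. The lemma follows.
\end{proof}

Fix $m$ with $am>1$, taking $m=1$ if $a>1$, and fix the family from Lemma \ref{L2}. Let $K\subseteq\bbH$ be a compact neighborhood of the supports of all the $\omega^\lambda$. Consider any weak solution with $\|\omega_0-\omega^\lambda\|_\infty\le\eps$ on the time interval $[0,2T]$, where $T$, $|\lambda|$, and $\eps$ are small. Constants will not depend on these three quantities unless indicated.

The part of $\omega$ transported from $\omega^\lambda$ stays supported in $K$, and its coefficient $c$ equals $1+O(T+|\lambda|)$. The rest of $\omega$ is bounded by $\eps$, by Lemma \ref{L1}(i). We apply \eqref{exp} to the first part, whose contribution to $\bar b$ is analytic near 0. To the second we apply \eqref{rho} and
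\[
|k(z,w)-k(\tilde z,w)|\le\frac{|z-\tilde z|}{|z-w|\,|\tilde z-w|}.
\]
For $|z|,|\tilde z|\le r$ with $r$ small, this gives
\begin{equation}\label{lin}
\big|b(t,z)-b(t,\tilde z)+\overline{z-\tilde z}\big|\lesssim|z-\tilde z|\Big(T+|\lambda|+\eps+r+r^a\log\frac1{|z-\tilde z|}\Big).
\end{equation}
Taking $\tilde z=0$ and $\tilde z=x$, we find a small $r_0>0$ such that for all small $T,|\lambda|,\eps$,
\begin{equation}\label{hyp}
|b-\beta+\bar z|\le\frac{|z|}{100}\quad\text{and}\quad b_2\ge\frac y2-C\rho\,y\log\frac1y\qquad(|z|\le r_0,\ t\le2T).
\end{equation}

\subsection*{Proof of (ii)}
Here $a>1$ and $m=1$. For small $T$, choose $\lambda=O(T)$ with $B_0(\omega^\lambda)=AT$. The regular solution with datum $\omega^\lambda$ has $\beta'=-A+O(T)$ on $[0,2T]$. So $\beta>0$ on $[0,\frac T2]$ and $\beta(2T)<0$. By Lemma \ref{L1}(ii), this remains true for all weak solutions with $\|\omega_0-\omega^\lambda\|_\infty<\eps$, if $\eps$ is small. Let $T'\in(\frac T2,2T)$ be the first zero of $\beta$ for such a solution.

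Let $P_L$ be $P$ smoothly cut off at distance $L$ from 0. Then $\|P-P_L\|_{L^1(D)}\lesssim L$. Since $b$ is bounded for $|z|\le1$ and $\|b\|_{L^2(\bbH)}=\|u\|_{L^2(D)}$, we obtain from \eqref{1.1} and \eqref{flux} that
\[
\Big|\frac d{dt}\int_DP_L\,\omega\Big|\lesssim\int_\bbH|b|\,|\nabla P_L|\,dw\lesssim\log\frac1L.
\]
Taking $L=T'-t$ gives $0<\beta(t)\lesssim(T'-t)|\log(T'-t)|$ for $t<T'$.

Fix $\nu\in(\frac1a,1)$ and let $\xi(t):=(T'-t)^\nu$. If $T$ is small, then $\beta\le\frac\xi4$, and $\rho(\xi)|\xi'|\lesssim\xi^{1+a-1/\nu}$ is less than $\frac\xi2$. So \eqref{hyp} gives $b(t,\xi)<\rho(\xi)\xi'$, while $b(t,0)>0$. Hence boundary trajectories starting in $(0,\frac T2)$ stay in $(0,\xi(t))$ for $t<T'$, and they all converge to $p$ as $t\uparrow T'$. Before time $T'$ they are limits of interior trajectories, so a continuous $\omega$ would be constant along them. Therefore $\omega$ is not continuous on $[0,T']\times\bar D$ if $\omega_0$ has different values at the points $\frac T8$ and $\frac T4$. This condition and $\|\omega_0-\omega^\lambda\|_\infty<\eps$ define the desired open set. \qed

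\subsection*{Regularity of $\beta$ in time}
For (i) we must control high derivatives of $\beta$ while $\nabla\omega$ blows up. The next lemma does this when there is very little vorticity near the corner. It is a weighted version of the smoothness of trajectories of Yudovich solutions \cite{Gam,Ser,Sue}. Let $S:=K\cup\{z\in\bar\bbH:0<|z|\le\frac12\}$ and
\[
M_N(t):=\big\||z|^{-N}\rho\,\omega(t)\big\|_{L^N(\bbH)}.
\]

\begin{lemma}\label{L3}
For each $n$ there is $N$ with the following property. If $\omega$ is regular near time $t$ and $\supp\omega(t)\subseteq S$, then $|\beta^{(n)}(t)|$ is bounded in terms of $n,f,K$ and an upper bound on $M_N(t)$.
\end{lemma}

\begin{proof}
Call a function $F$ on $S$ \emph{tame} if for each $\eta\in(0,1)$,
\[
|F(z)|\le C|z|^{-N}\quad\text{and}\quad|F(z)-F(\tilde z)|\le C|z-\tilde z|^{1-\eta}|z\tilde z|^{-N},
\]
with $N$ independent of $\omega$ and $C$ depending on $\omega$ only through a bound on $M_N(t)$. Products of tame functions are tame, and all derivatives of $1/\rho$ are tame by \eqref{rho}.

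Let $D_t:=\partial_t+\rho^{-1}b\cdot\nabla$ and $V_j:=D_t^jz$. The $V_j$ are real on the real axis, and we extend them by $V_j(\bar z):=\overline{V_j(z)}$. This extension preserves tameness. Indeed, if $V_j$ is tame, then $|\Im V_j(z)|\le Cy^{1-\eta}|z|^{-N}$ on $S$ (compare $z$ with $x$ when $y\le\frac{|z|}2\le\frac14$; otherwise this is trivial). Let $\mu$ be the odd extension of the measure $\rho\,\omega\,dw$. It is transported by the reflected flow, and $\overline{b(z)}=\frac1{2\pi i}\int(z-w)^{-1}d\mu(w)$. By H\"older's inequality, for any $N'$ and $\eta$,
\begin{equation}\label{ball}
\int_{|w-z|<R}|w|^{-N'}d|\mu|(w)\le CM_N(t)R^{2-\eta}
\end{equation}
once $N$ is large enough.

Assume that $V_1,\dots,V_j$ are tame for some $j\ge0$. Differentiating along the flow, which is allowed because the flow is smooth, shows that $D_t^j\bar b(z)$ is a linear combination of integrals $\int H(z,w)\,d\mu(w)$ with
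\[
H(z,w)=(z-w)^{-l-1}\prod_{i=1}^l\big(V_{j_i}(z)-V_{j_i}(w)\big),\qquad 0\le l\le j,\quad1\le j_i\le j.
\]
Let $h:=|z-\tilde z|$. Up to negative powers of $|z|,|\tilde z|,|w|$, we have
\[
|H(z,w)|\lesssim|z-w|^{-1-j\eta},\qquad|H(z,w)-H(\tilde z,w)|\lesssim h^{1-\eta}|z-w|^{-2-j\eta},
\]
the second when $|z-w|\ge2h$. Summing \eqref{ball} over dyadic $R$ shows that, up to negative powers of $|z|$ and $|\tilde z|$, each integral is bounded and its values at $z$ and $\tilde z$ differ by $O(h^{1-(j+2)\eta})$. As $\eta$ is arbitrarily small, $D_t^jb$ is tame, and so are the lower derivatives $D_t^ib$. Since $D_t^i(1/\rho)$ is a polynomial in the components of $V_1,\dots,V_i$ and derivatives of $1/\rho$, it follows that $V_{j+1}=D_t^j(b/\rho)$ is tame.

So all the $V_j$ are tame, and the lemma follows from $\beta^{(n)}=-\frac1{2\pi i}\int D_t^n(w^{-1})\,d\mu(w)$.
\end{proof}

\subsection*{Proof of (i)}
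We take $T$ small, and then $\eps$ small depending on $T$.

\smallskip
{\it Step 1: the data.} Let $\xi(t):=A(T-t)^m$. Let $0\le\varphi\le1$ be smooth, equal to 1 near the boundary point $\xi(0)$, and supported in $\{|z-\xi(0)|\le\frac14\xi(0)\}$. We use the data
\[
\omega_0:=\omega^\lambda+\eps\varphi.
\]
While the solution is regular and $t<T$, let $E:=\beta-\xi$ and define $q(t)\in\bbR^m$ by
\[
q_j(t):=(T-t)^{j-m}\sum_{i=j}^{m-1}E^{(i)}(t)\frac{(T-t)^{i-j}}{(i-j)!}\qquad(0\le j\le m-1).
\]
The sum is the $j$-th derivative at $T$ of the Taylor polynomial of $E$ of degree $m-1$ centered at $t$. Re-expanding this polynomial at $T$, and differentiating $q_j$, we get
\begin{equation}\label{q}
|E|\le2|q|(T-t)^m,\qquad(T-t)q_j'=(m-j)q_j+\frac{E^{(m)}}{(m-1-j)!}.
\end{equation}
Let $\delta:=A/400$. By Lemma \ref{L2} and the inverse function theorem, for each $q^0$ with $|q^0|\le\delta$ there is $\lambda=O(T)$, depending continuously on $q^0$, such that $q(0)=q^0$. We only consider these $\lambda$. Let $t_*$ be the supremum of all $t<T$ such that the solution is regular and $|q|<2\delta$ on $[0,t]$. Then $|\beta-\xi|\le\xi/100$ on $[0,t_*)$.

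\smallskip
{\it Step 2: trapping.} For a trajectory starting in $\supp\varphi$, let $r:=\xi+y$. We claim that
\begin{equation}\label{trap}
|x-\xi|\le\frac r2\quad\text{and}\quad r(t)^a\le r(s)^a+C(t-s)\qquad(0\le s\le t<t_*).
\end{equation}
The first inequality is strict at $t=0$. While it holds and $|z|\le r_0$, we have $\frac r3\le|z|\le\frac{3r}2$, and \eqref{hyp} gives
\begin{equation}\label{app}
|b-(\xi-\bar z)|\le\frac r{40}.
\end{equation}
Thus $r'\le y'\le Cr^{1-a}$, which gives the second inequality. In particular $r^a\lesssim T$, so $|z|$ stays below $r_0/8$ and $\rho|\xi'|\le Cr^{1+a-1/m}\le r/40$. If $\pm(x-\xi)=\frac r2$ at some time, then
\[
\rho\,\frac d{dt}\Big(\pm(x-\xi)-\frac r2\Big)\le-\frac r2-\frac y2+\frac32\cdot\frac r{20}<0.
\]
This proves \eqref{trap}. It follows that $|z|\ge\xi/3$. So if $t_*<T$, the solution is regular past $t_*$ and $|q(t_*)|=2\delta$.

\smallskip
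{\it Step 3: little vorticity is near the corner.} Suppose that the trajectory starts at height $y_0>0$, and let $\ell:=\log\frac1y$. By \eqref{hyp}, $\ell'\le-\frac1{2\rho}+C\ell$. Hence
\begin{equation}\label{ell}
\ell(t)+\int_0^t\frac{ds}{\rho(z(s))}\lesssim\log\frac1{y_0}.
\end{equation}
As long as $y\le\xi$, we have $\rho\lesssim(T-t)^{am}$, and so $(T-t)^{1-am}\le C_T\log\frac1{y_0}$. Once $y$ reaches $\xi$, it keeps increasing by \eqref{app}. In both cases
\[
|z(t)|\ge c_T\Big(\log\frac1{y_0}\Big)^{-m/(am-1)}.
\]
Let $O_t$ be the image of $\{\varphi>0\}\cap\bbH$ under the flow. The flow preserves $\rho\,dz$, and all powers of $\log\frac1{y_0}$ are integrable. Therefore
\begin{equation}\label{flat}
\int_{O_t}|z|^{-N}\rho\,dz\le C_{N,T}\qquad\text{for all $N$ and all $t<t_*$},
\end{equation}
uniformly in $q^0$ and $\eps$. Thus $M_N(t)\le C_N+\eps C_{N,T}$, with a different $C_{N,T}$. If $\eps$ is small enough, Lemma \ref{L3} gives
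\begin{equation}\label{top}
|\beta^{(m+1)}|\le C\quad\text{on }[0,t_*),
\end{equation}
with $C$ independent of $T$.

\smallskip
{\it Step 4: the choice of $\lambda$.} We use a topological shooting argument of the kind in \cite{MZ}. We have $E^{(m)}(0)=B_m(\omega_0)-B_m(\omega^0)=O(T)+O(C_T\eps)$. With \eqref{top}, this yields $|E^{(m)}|\le\delta/4$ on $[0,t_*)$. Then \eqref{q} shows that
\begin{equation}\label{out}
(T-t)\frac d{dt}\frac{|q|^2}2\ge|q|^2-\frac\delta2|q|>0\qquad\text{when }|q|\ge\delta.
\end{equation}

Suppose that for each $q^0$ there is a first time $t_e\in[0,t_*)$ with $|q(t_e)|=\delta$. We claim that $q(t_e)$ is continuous in $q^0$. Fix $q^0$ and $t_1\in(t_e,t_*)$, and let $\tilde q^0\to q^0$. By Lemma \ref{L1}(ii), $\tilde\beta\to\beta$ uniformly on $[0,t_1]$. The derivatives at $t=0$ converge as well. So \eqref{top} and the Arzel\`a--Ascoli theorem give $\tilde q-q\to0$ uniformly on $[0,\min\{t_1,\tilde t_*\}]$. By Step 2, $\tilde t_*>t_1$ eventually, and \eqref{out} gives $\tilde t_e\to t_e$. This proves the claim.

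But then $q^0\mapsto q(t_e)$ is a retraction of a closed ball onto its boundary, which is impossible. So there is $q^0$ with $t_*=T$. We fix it, along with $T$ and $\eps$, and allow constants to depend on them. The solution is regular, hence smooth and unique, on $[0,T)$, and $|\beta|\le2\xi$ there. From now on, $\omega$ is any weak solution with this datum.

\smallskip
{\it Step 5: $\beta$ remains small after time $T$.} We claim that for small $s>0$,
\begin{equation}\label{after}
|\beta(T+s)|\lesssim s^m.
\end{equation}
Write $O(s^\infty)$ for quantities that are $O(s^N)$ for all $N$. Let $L:=s^{1/10}$. Let $g$ be $\omega(T-s)$ times a smooth cutoff with values in $[0,1]$ which vanishes for $|z|\le L$ and equals 1 for $|z|\ge2L$. By \eqref{flat}, $\|\omega(T-s)-g\|_{L^3(D)}=O(s^\infty)$. Let $\tilde\omega$ be a weak solution with $\tilde\omega(T-s)=g$, and let $Z,\tilde Z$ be the flows of $\omega,\tilde\omega$ starting at time $T-s$.

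Both fields $b,\tilde b$ are bounded and log-Lipschitz on $S$. Since $a\le2$, on $S\cap\{|z|\ge\frac L2\}$ the velocities $b/\rho$ and $\tilde b/\rho$ are $O(L^{-2})$, with log-Lipschitz constants $O(L^{-3})$. So during $I:=[T-s,T+s]$, both flows move the points of $\supp g$ by $O(sL^{-2})=o(L)$. Hence $\tilde\omega$ is regular on $I$, and its norms $M_N$ are bounded uniformly in $s$. By Lemma \ref{L3}, $|\tilde\beta^{(m)}|\le C$ on $I$.

By Lemma \ref{L1}(i), $\omega$ differs on $I$ from $g\circ Z^{-1}$ by $O(s^\infty)$ in $L^3(D)$. This difference contributes $O(s^\infty)$ to $b$ on $S$. Let $d(t):=\sup_{\supp g}|Z-\tilde Z|$. Split the integral in \eqref{ode} into the particles within distance $2d$ of $z$ and the others, as in the Lagrangian proof of Yudovich's theorem \cite{MP}. Since both flows preserve area, this gives
\[
\sup_S|b-\tilde b|\lesssim d\log(e+d^{-1})+O(s^\infty),\qquad d'\lesssim L^{-3}d\log(e+d^{-1})+O(s^\infty).
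\]
As $d(T-s)=0$ and $sL^{-3}\to0$, we get $d=O(s^\infty)$, and so $\beta-\tilde\beta=O(s^\infty)$ on $I$. Thus $\beta$ is within $Cs^m$ of a polynomial of degree less than $m$ on $I$. This polynomial is $O(s^m)$ on $[T-s,T]$, hence on all of $I$. This proves \eqref{after}.

\smallskip
{\it Step 6: the discontinuity enters the domain.} There is $s_0>0$ such that any trajectory with $|x|\le y$ and $0<y\le r_0/4$ at time $T$ satisfies
\begin{equation}\label{cone}
|x|\le y\le\frac{r_0}2,\qquad\frac y2\le\rho y'\le2y,\qquad y^a\gtrsim t-T\qquad(T\le t\le T+s_0).
\end{equation}
Indeed, as long as $|x|\le y\le r_0/2$ and $|\beta|\le y/100$, we have $|b+\bar z|\le y/40$ by \eqref{hyp}. This preserves the cone $|x|\le y$, gives the second claim, and gives $y(t)^a-y(T)^a\approx t-T$. For small $s_0$, the last relation keeps $y$ below $r_0/2$. By \eqref{after} and $am>1$, it also keeps $|\beta|$ below $y/200$.

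Take points of $\bbH$ converging to $\xi(0)$, and let $\zeta_n$ be their positions at time $T$. They lie in $\bbH$ by \eqref{ell}, and $\omega(T)=\eps$ near each of them. By \eqref{trap}, they lie in the cone $|x|\le\frac y2$. Also $L_n:=|\zeta_n|\to0$, by \eqref{trap} and continuity of the flow before time $T$. Let $N\ge3$ be large and fixed, and let $W_n$ be the disc of radius $L_n^N$ centered at $\zeta_n$. By Fatou's lemma, \eqref{flat} also holds at $t=T$. So $O_T$ occupies a vanishing fraction of $W_n$ as $n\to\infty$. Thus, for large $n$, $\omega(T)$ takes each of the values $0$ and $\eps$ on a subset of $W_n$ of positive measure.

Let $z(t)$ be the trajectory through $\zeta_n$, and let $h(t)$ be its distance from another trajectory through $W_n$. While $h\le L_n^2$, we obtain from \eqref{rho}, \eqref{lin}, and \eqref{cone} that
\[
|h'|\lesssim h\Big(\frac1{\rho(z)}+\log\frac1h\Big),\qquad\int_T^{T+s_0}\frac{dt}{\rho(z)}\le3\log\frac1{L_n}.
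\]
Hence $\log\frac1h\ge(cN-C)\log\frac1{L_n}$, with $c,C>0$ independent of $N$ and $n$. If $N$ is large, it follows that $h\le L_n^2$ on all of $[T,T+s_0]$.

Fix $t\in(T,T+s_0]$. The images of the $W_n$ at time $t$ have diameters tending to 0, and they lie in a compact subset of $\bbH$ by \eqref{cone}. So they accumulate at an interior point. In every neighborhood of this point, $\omega(t)$ takes each of the values $0$ and $\eps$ on a set of positive measure. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

Fix $p\in\partial D$ and choose $f$ with $f(0)=p$. Constants may depend on $f$ and $\|\omega\|_\infty$. Let $\gamma(x)$ be the tangent angle $\vartheta$ at $f(x)$, and let
\[
\Delta(x,r):=\frac2\pi\big(\gamma(x+r)-\gamma(x-r)\big),\qquad\alpha:=\Delta(0,0+)\in[0,2].
\]
After a dilation of $\bbH$, the arc $f([-9,9])$ is shorter than $h_0$ and
\begin{equation}\label{3.1}
|\Delta(x,r)-\alpha1_{\{r>|x|\}}|\le\eta\qquad(|x|\le4,\ 0<r\le4,\ r\ne|x|).
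\end{equation}
Here $\eta\le\frac12$ is below a small absolute constant, and $\eta\le\frac\alpha2$ if $\alpha>0$. Let $R(x):=|x|$ if $\alpha>0$, and $R(x):=1$ if $\alpha=0$.

For regulated domains, $\arg f'$ is a harmonic function, bounded on bounded sets, with boundary values $\gamma$ \cite[Theorem 3.15]{Pom}. So $\log f'(z)-\frac1\pi\int_{-9}^9\frac{\gamma(s)}{s-z}ds$ extends analytically across $(-9,9)$. Take real parts and replace the kernel $\frac r{r^2+y^2}$ by $\frac1r1_{\{r>y\}}$, at the cost of a bounded error. This gives
\begin{equation}\label{3.2}
\log\rho(x+iy)=\int_y^1\Delta(x,r)\frac{dr}r+O(1)\qquad(|x|\le4,\ 0<y\le1).
\end{equation}
We write $\rho(x)$ for the boundary values of $\rho$, which exist and are positive almost everywhere. We use freely that $\rho$ has comparable values at points a bounded hyperbolic distance apart (Koebe's theorem). Let
\[
\Lambda(n):=(2+n)\log(2+n),\qquad\text{so that}\quad\int_0^\infty\frac{dn}{\Lambda(n)}=\infty.
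\]

\begin{lemma}\label{L4}
For $|x|\le1$ and $0<r\le1$ we have
\begin{align}
\int_{\bbH\cap\{|w-x|<r\}}w_2\,\rho(w)\,dw&\lesssim r^3\rho(x+ir),\label{a}\\
\int_{x-r}^{x+r}\sup_{y\le r}\rho(s+iy)^{\pm1}ds&\lesssim r\rho(x+ir)^{\pm1}\qquad\text{if }r\le\tfrac12R(x),\label{b}\\
\int_0^r\rho(x+iy)\,dy&\lesssim\min\Big\{\int_{x-r}^x\rho(s)\,ds,\int_x^{x+r}\rho(s)\,ds\Big\},\label{c}\\
\int_r^1\rho(x+iy)\frac{dy}y&\lesssim\rho(x+ir)\,\Lambda\Big(\log_+\frac{R(x)}r\Big).\label{d}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{3.1} and \eqref{3.2}, $\rho(w)\lesssim\rho(x+ir)(r/w_2)^\eta(1+r^2|w|^{-2})$ for $|w-x|<r$. This gives \eqref{a}.

In \eqref{b}, the oscillation of $\gamma$ on $(x-2r,x+2r)$ is $O(\eta)$. Let $g$ equal $\gamma-\gamma(x)$ on this interval and 0 elsewhere. By \eqref{3.2}, $|\log\rho(s+iy)-\log\rho(x+ir)|\le C+4H^*g(s)$, where $H^*$ is the maximal Hilbert transform. The standard bound $\|H^*\|_{L^n\to L^n}\le Cn$ for $n\ge2$ shows that $e^{4H^*g}$ has a bounded average on $(x-r,x+r)$ when $\eta$ is small. This proves \eqref{b}, even for $|x|\le2$.

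Each interval $[x+2^{-j-1}r,x+2^{-j}r]$ contains an interval of comparable length to which \eqref{b} applies. By \eqref{b} with the minus sign and the Cauchy--Schwarz inequality, the integral of $\rho$ over it is $\gtrsim2^{-j}r\rho(x+i2^{-j}r)$. Summing over $j\ge0$, and doing the same to the left of $x$, gives \eqref{c}.

For \eqref{d}, write $R=R(x)$. If $\alpha>0$, then $\Delta(x,y)\ge\frac\alpha2$ for $y>R$, so $\rho(x+iy)$ decays like a power of $y$ there. This proves \eqref{d} for $r\ge R$. For $r<R$, write $r=Re^{-n}$ and $F(n):=\int_r^R\Delta(x,y)\frac{dy}y$. Then $|F'|\le\eta$ and $\rho(x+ir)\approx\rho(x+iR)e^{F(n)}$. Koebe's theorem gives $R\rho(x+iR)^{1/2}\lesssim1$. So by \eqref{b}, for $n\ge1$ the arc $f([x-r,x+r])$ has length at most
\[
Cr\rho(x+ir)^{1/2}\le e^{-l(n)},\qquad l(n):=n-\tfrac12F(n)-C_0,
\]
with a suitable $C_0$. There is $n_0$ such that $1\le l(n)\approx1+n$ for $n\ge n_0$. For these $n$, \eqref{H} gives $F'\ge-1/l$, and so
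\[
(F+\log l)'=F'\Big(1-\frac1{2l}\Big)+\frac1l\ge0.
\]
Therefore $(1+\tilde n)e^{F(\tilde n)}\lesssim(1+n)e^{F(n)}$ for $0\le\tilde n\le n$. Integrating this bound for $e^{F(\tilde n)}$ over $\tilde n\in[0,n]$ controls the part of \eqref{d} with $y\le R$. The remaining part is $\lesssim\rho(x+iR)\lesssim(1+n)\rho(x+ir)$.
\end{proof}

{\it Step 1: motion towards the boundary.} This step follows the approach of \cite{LZ,HZ}. From \eqref{ker},
\[
|k(z,w)|\le\frac{w_2}{|z-w|\,|z-\bar w|},\qquad|\Im k(z,w)|\le\frac{y\,w_2}{|z-w|\,|z-\bar w|^2}.
\]
Let $|x|\le\frac12$ and $y\le\frac14$. The set $|w-x|\le2y$ contributes $O(y\rho(z))$ to $b(t,z)$; here we use $\rho(w)\approx\rho(z)$ for $|w-z|\le\frac y2$ and \eqref{a} elsewhere. For $2y\le r\le\frac12$, the shell $r\le|w-x|\le2r$ contributes $O(r\rho(x+ir))$ to $b$ and $O(y\rho(x+ir))$ to $b_2$, again by \eqref{a}. The rest of $\bbH$ contributes $O(1)$ and $O(y)$, respectively. So \eqref{d} yields
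\[
|b(t,z)|+\frac{|b_2(t,z)|}y\lesssim\rho(z)\,\Lambda\Big(\log\frac1y\Big).
\]
Let $G:=G_D(\cdot,x_*)$ for a fixed $x_*\in D$. Near 0, $G$ is $y$ times a smooth positive function of $z$. Covering $\partial D$ by finitely many charts, we see that $|\frac d{dt}G|\lesssim G\Lambda(\log\frac1G)$ along trajectories whenever $G$ is small. Hence trajectories do not reach $\partial D$ in finite time, forward or backward. Also, those starting close to $\partial D$ stay close to it on bounded time intervals.

In particular, the flow map $X(t,s,\cdot)$ from time $s$ to time $t$ is a homeomorphism of $D$, and $\omega(t)=\omega_0\circ X(0,t,\cdot)$ by Lemma \ref{L1}. It remains to extend $X$ continuously to $[0,\infty)^2\times\bar D$.

\smallskip
{\it Step 2: two kinds of boundary points.} Let $\rho^*(x):=\sup_{y\le1}\rho(x+iy)$. By \eqref{b}, $\rho^*$ is locally integrable on $[-1,1]\setminus\{0\}$, and it is integrable on $[-1,1]$ if $\alpha=0$. If $\alpha>0$, then \eqref{b} and \eqref{3.2} give $\int_{L/2\le|x|\le L}\rho^*\lesssim L\rho(iL)$. Together with \eqref{c}, this leaves two possibilities.
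\begin{itemize}
\item If $\int_0^1\rho(iy)\,dy<\infty$, then $\rho^*\in L^1(-1,1)$. We call $p$ \emph{passable}, and let $J:=[-\frac12,\frac12]$.
\item If $\int_0^1\rho(iy)\,dy=\infty$, then $\rho(x)$ is non-integrable on both sides of 0. We call $p$ \emph{blocking}, and let $J$ be either $[-\frac12,0)$ or $(0,\frac12]$.
\end{itemize}
For instance, $p$ is passable if its angle exceeds $\frac\pi2$, since then $\alpha<1$. Let $\tau$ be a primitive of $\rho$ on $J$. It is continuous and strictly increasing. The idea of using such a variable to absorb the factor $1/\rho$ in \eqref{ode} is due to Agrawal and Nahmod \cite{AN}, who applied it when $\rho\approx1$.

\smallskip
{\it Step 3: the boundary ODE.} Let $J'\subseteq J$ be a compact interval. By the bounds in Step 1 and \eqref{c}, for $y\le\frac r2$ the set $|w-x|\le r$ contributes to $b(t,x+iy)$ at most
\begin{equation}\label{loc}
C\int_0^r\rho(x+is)\,ds\lesssim\min\Big\{\int_{x-r}^x\rho,\int_x^{x+r}\rho\Big\}.
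\end{equation}
This tends to 0 with $r$, uniformly for $x\in J'$. Since $\omega$ is weak-$*$ continuous in time, $b$ is continuous in $(t,x,y)\in[0,\infty)\times J'\times[0,\frac14]$. It is real for $y=0$. Taking $r=\frac12$ in \eqref{loc} also gives
\begin{equation}\label{growth}
|b(t,x)|\lesssim1+|\tau(x)|\qquad(x\in J).
\end{equation}

Next, let $x<\tilde x$ be nearby points of $J'$. Put $r:=\tilde x-x$, $d:=\tau(\tilde x)-\tau(x)$, $h:=r\rho(x+ir)$, and $n:=\log_+\frac{R(x)}r$. Then $h\lesssim d$ by \eqref{c}. The set $|w-x|\le2r$ contributes $O(d)$ to both $b(t,x)$ and $b(t,\tilde x)$, by \eqref{loc} and Koebe's theorem. Outside this set, $|k(x,w)-k(\tilde x,w)|\lesssim rw_2|w-x|^{-3}$. So \eqref{a} and \eqref{d} give
\[
|b(t,x)-b(t,\tilde x)|\lesssim d+h\Lambda(n).
\]
If $n>0$, then \eqref{3.2} gives $h\lesssim e^{-n/2}R\rho(x+iR)$ with $R=R(x)$. The factor $R\rho(x+iR)$ is bounded on $J'$; when $\alpha>0$ and $0\in J'$, this follows from \eqref{c}. Hence $n\lesssim1+\log_+\frac1h$, and
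\begin{equation}\label{osg}
|b(t,x)-b(t,\tilde x)|\le C_{J'}\,d\,\Lambda\Big(\log_+\frac1d\Big).
\end{equation}
This is an Osgood modulus of continuity in the variable $\tau$. So solutions of
\begin{equation}\label{bode}
\frac d{dt}\tau(x(t))=b(t,x(t))
\end{equation}
in $J$ are unique. By \eqref{growth}, there is $\delta>0$ such that those starting in $J\cap[-\frac14,\frac14]$ stay in the interior of $J$ for time $\delta$, forward and backward. In particular, they do not reach a blocking point.

\smallskip
{\it Step 4: convergence to the boundary flow.} Let $z_n=x_n+iy_n$ be interior trajectories with $s_n\to s$ and $z_n(s_n)\to x_0\in J\cap[-\frac14,\frac14]$. We claim that for $|t-s|\le\delta$ they converge uniformly to the solution of \eqref{bode} with $x(s)=x_0$. Let $J'\subseteq J$ be a compact interval containing the range of this solution in its interior, and stop $z_n$ if $x_n$ reaches $\partial J'$.

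By Step 1, $y_n\to0$ uniformly. Since $\rho^*\in L^1(J')$,
\[
\eps_n:=\int_{J'}\sup_{y\le\|y_n\|_\infty}|\rho(x+iy)-\rho(x)|\,dx\to0.
\]
We have $\rho(z_n)x_n'=b_1(t,z_n)$, and during $[t_1,t_2]$ the function $x_n$ takes all values between $x_n(t_1)$ and $x_n(t_2)$. So the change of variables formula gives
\begin{equation}\label{e1}
|\tau(x_n(t_2))-\tau(x_n(t_1))|\le\int_{t_1}^{t_2}|b_1(t,z_n)|\,dt+\eps_n.
\end{equation}
If $b_1(t,z_n)\ne0$ on $[t_1,t_2]$, then $x_n$ is monotone there, and we even have
\begin{equation}\label{e2}
\Big|\tau(x_n(t_2))-\tau(x_n(t_1))-\int_{t_1}^{t_2}b_1(t,z_n)\,dt\Big|\le\eps_n.
\end{equation}
By \eqref{e1}, every subsequence of $(x_n)$ has a further subsequence converging uniformly to some continuous $x$. Up to the limit of the stopping times, $x$ solves \eqref{bode}. This follows from \eqref{e2} at times when $b(t,x(t))\neq0$, and from \eqref{e1} at times when $b(t,x(t))=0$. By uniqueness, $x$ is the solution above and no stopping occurs for large $n$. This proves the claim.

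Now let $p$ be blocking and $z_n(s_n)\to0$. Then $z_n\to0$ uniformly for $|t-s|\le\frac\delta2$. Otherwise $z_n(t_n)\to x_1\in[-\frac14,\frac14]\setminus\{0\}$ along a subsequence, for some $t_n$ in this interval. The claim, applied from the times $t_n$, would then contradict $z_n(s_n)\to0$.

Covering $\partial D$ by finitely many charts, we conclude that $X$ has a limit at each point of $\{|t-s|\le\delta'\}\times\partial D$, for some $\delta'>0$. So $X$ extends continuously to this set, and by composition to $[0,\infty)^2\times\bar D$. The extensions of $X(t,s,\cdot)$ and $X(s,t,\cdot)$ are inverse to each other. \qed

\section{Proof of Theorem \ref{T3}}

(i) The stream function of an odd solution on $D'$ vanishes on $\Sigma$, so the solution restricts to a weak solution on $D$. Conversely, by \eqref{flux}, the odd extension of a weak solution on $D$ is a weak solution on $D'$. By Theorem \ref{T2}, the restriction is continuous on $[0,\infty)\times\bar D$ and constant along the extended flow. So the odd solution is continuous if the restriction vanishes on $\Sigma$ at all times. Otherwise it has a jump at an interior point of $\Sigma$ at some time.

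In each chart, $d\sigma=|f'|dx$ and $|\nabla G_D(\cdot,x_*)|\approx|f'|^{-1}$ on the boundary. So the measure in \eqref{1.4} is comparable to $\rho(x)dx$. By Step 2 of Section \ref{S3}, \eqref{1.4} holds precisely when $\Gamma_x$ contains no blocking point.

We may assume that $\omega_0\not\equiv0$. As in \cite{KZ}, conservation of the $L^1$ and $L^\infty$ norms shows that a fixed compact subset of $D$ always contains half of the mass of $\omega\ge0$. Since $k(x,w)>0$ for real $x$, we get $b(t,x)\ge c>0$ in each chart, uniformly in $t$. By \eqref{bode}, boundary particles other than the blocking points move counterclockwise, and they traverse any closed arc without blocking points in finite time. Blocking points are fixed, so no other particle reaches them.

Thus the particle starting at $x\in\partial D\setminus\Sigma$ enters $\Sigma$ if and only if \eqref{1.4} holds. The particles starting on $\Sigma$ carry zero vorticity, and (i) follows.

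\smallskip
(ii) Fix $A$ with $\frac\pi4<A<\min\{\frac\kappa2,\frac\pi2\}$. Let $D'$ be a Jordan domain, symmetric in the $x_1$-axis and smooth except at the left boundary point $p$ on this axis, such that
\[
\vartheta(\sigma)=-\frac\pi2-\frac{A\operatorname{sgn}\sigma}{|\log|\sigma||}
\]
for small $\sigma\neq0$, with $\sigma$ measured from $p$. The function $|\log h|^{-1}$ is concave for small $h$. So $\vartheta$ has modulus of continuity $A|\log h|^{-1}$ on each side of $p$, and $2A|\log h|^{-1}$ overall. Hence $D'$ has the required regularity, and its upper half $D$ satisfies \eqref{H}.

We claim that $p$ is passable for $D$. In a chart for $D$ at $p$,
\[
\Delta(0,r)=1-\frac{2A}{\pi|\log\sigma_r|},
\]
where $\sigma_r$ is the length of $f([-r,0])$. So $\rho(ir)=r^{-1+o(1)}$ by \eqref{3.2}. Then \eqref{b} with the minus sign and Jensen's inequality give $\sigma_r\gtrsim r\rho(ir)^{1/2}=r^{1/2+o(1)}$. Fix $\nu\in(1,\frac{4A}\pi)$. It follows that $\Delta(0,r)\le1-\nu|\log r|^{-1}$ for small $r$, and \eqref{3.2} yields
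\[
\rho(iy)\lesssim y^{-1}|\log y|^{-\nu}
\]
for small $y$. This is integrable, which proves the claim.

So \eqref{1.4} holds for $x\in\partial D\setminus\Sigma$ close to $p$. Take an odd $\omega_0\in C^\infty(\bar D')$ which vanishes near $p$, is non-negative on $D$, and is positive at such a point $x$. The solution on $D'$ is regular, hence smooth and unique, for a short time. By (i), each of its odd continuations loses continuity in finite time. \qed

\end{document}
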